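\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\HT}{\operatorname{HT}}
\newcommand{\Pref}{\operatorname{Pref}}
\newcommand{\Skip}{\operatorname{skip}}
\newcommand{\Split}{\operatorname{split}}
\newcommand{\Jump}{\operatorname{jump}}
\newcommand{\dd}{\mathinner{\ldotp\ldotp}}

\title{Weak Prefix Search in Little Space, with a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belazzougui, Boldi, Pagh and Vigna proved that weak prefix search on a set $S$
of $n$ strings of average length $\ell$ is possible in time $O(|p|/w+\log|p|)$
with $\HT(S)+O(n\log\log\ell)$ bits, where $\HT(S)$ is the hollow trie size,
and in time $O(1+|p|/w)$ with $O(n\ell^{1/c}\log\ell)$ bits. We derive both
bounds from one observation: after spending $O(n)$ bits once, any prefix $q$
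can be stored together with its answer in $O(\log|q|)$ bits. It only remains to
choose which prefixes to store. The proof rests on ordinary hashing and
Elias--Fano lists, and needs no monotone minimal perfect hash function. It also
lowers the first space bound to $\HT(S)+n\log(1+\HT(S)/n)+O(n)$.
\end{abstract}

\section{Introduction}

A \emph{weak prefix search} structure for a static set $S$ of $n$ binary
strings receives a string $p$, promised to be a prefix of some element of $S$,
and reports the interval of lexicographic ranks of the elements that begin
with $p$. Because of the promise, the structure need not contain $S$.

The problem was isolated by Belazzougui, Boldi, Pagh and Vigna~\cite{BBPV10}.
Their main result (Theorems~5 and~6 of the arXiv version) solves it
\begin{itemize}
\item in time $O(|p|/w+\log|p|)$, with
$\HT(S)+O(n\log\log\ell)=O(n\log\ell)$ bits;
\item in time $O(1+|p|/w)$, with $O(n\ell^{1/c}\log\ell)$ bits, for any
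constant $c>0$.
\end{itemize}
Here $\ell$ is the average string length, $w$ is the word size, and $\HT(S)$ is
the hollow trie size, recalled below. We give a simpler proof of both
statements, for variable-length strings and with the same coefficient $1$ on
$\HT(S)$. The space lower bound of~\cite{BBPV10} is a separate theorem whose
proof is already short, and we do not revisit it.

\paragraph{Motivation for a simpler proof.}
The original proof first finds the trie node at which $p$ ends, and then
converts that node into an interval. For the first bound, the first stage is a
z-fast trie enlarged with \emph{pseudohandles}. The second stage is a
\emph{range locator}, which applies a monotone minimal perfect hash function to
an auxiliary set of strings. That function is imported from earlier
work~\cite{BBPV09,BBPV11}. It contains a second z-fast trie, and a further
reduction is needed to make its size depend on the average length. The second
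bound uses a different monotone hash function, and its analysis separates two
kinds of prefixes and three kinds of nodes~\cite[Appendices~C and~E]{BBPV10}.

\paragraph{Technical overview.}
We store answers directly, but only for a few prefixes. Our building block is a
\emph{range dictionary}, which recognises a chosen set of prefixes and returns
their intervals in constant time. It takes $O(n)$ bits, plus $O(\log|q|)$ bits
for each chosen prefix $q$.

For the first bound we choose about one branching prefix $q$ in every
$\log|q|$, so the dictionary takes $O(n)$ bits. A binary search finds the last
chosen prefix of $p$, and a plain walk down the trie finishes the query in
$O(\log|p|)$ steps. For the second bound we round $|p|$ down, one digit at a
time, until we meet a chosen prefix. A prefix is chosen when rounding it would
change the answer.

\paragraph{Comparison to related results.}
Belazzougui, Boldi and Vigna~\cite{BBV12} give a streamlined search in a z-fast
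trie, in which each proposed jump is checked against the strings of $S$; they
still use a range locator. Bille \textit{et al.}~\cite{BEGV17} present a weak
prefix search structure that occupies $O(n)$ words. Cohen
\textit{et al.}~\cite{CFHK13} obtain $O(n\log w)$ bits for keys of length $w$,
by placing blind tries, searched with word-level parallelism, below a
predecessor structure. We know of no proof of the two bounds above other than
the original one.

Most of our ingredients have precedents. The range dictionary adapts two ideas
of~\cite{BBPV09}: naming a bucket by a longest common prefix, and correcting
the false positives of a signature test with a one-bit function. The walk is
Patricia search~\cite{Mor68} in a hollow trie~\cite{BBPV11}, and recording the
size of the smaller subtree goes back to compact Pat trees~\cite{CM96}.
Searching a sample first is the plan of~\cite{Wil83,BBPV09,CFHK13}.
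Lemma~\ref{lem:jump} is the fat binary search of~\cite{BBPV09}, with jumps
checked as in~\cite{BBV12}. Rounding lengths digit by digit comes
from~\cite{BBPV10}, which builds on~\cite{ABR01}. We prove everything we use
from these works.

\paragraph{Our contributions.}
What is new is the reduction of both bounds to the range dictionary, and the
rule that signature lengths, sampling rates and number bases are set by the
length of the prefix at hand. The reduction removes pseudohandles, the range
locator, both monotone hash functions and one of the two z-fast tries. The rule
removes the separate structures for short and long strings: $\ell$ enters the
space bounds only through Jensen's inequality.

\section{Notation and tools}\label{sec:tools}

Logarithms are binary, and are taken to be at least $1$ inside $O(\cdot)$. We
write $x[0\dd t)$ for the first $t$ bits of $x$, $x[t]$ for the next bit,
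$\preceq$ for the prefix order, and $x\wedge y$ for the longest common prefix.
We use a standard property of lexicographically sorted strings
$x_0<\dots<x_m$, $m\ge1$:
\begin{equation}\label{eq:lcp}
x_0\wedge\dots\wedge x_m=x_0\wedge x_m
=\text{the shortest of the strings }x_{i-1}\wedge x_i .
\end{equation}
The \emph{weight} of a string is $\lambda(q)=\lceil\log(|q|+2)\rceil$, and the
weight of a set is $\lambda(K)=\sum_{q\in K}\lambda(q)$.

\smallskip\noindent\textbf{Weak prefix search.}
Let $S=\{s_0<\dots<s_{n-1}\}$ be prefix-free, with $n\ge2$ (otherwise the
problem is trivial). Let $\Pref(S)$ be the set of prefixes of its elements. The
\emph{range} $R(q)$ of $q\in\Pref(S)$ is the interval $\{i\mid q\preceq s_i\}$.
The problem is to compute $R(p)$ for $p\in\Pref(S)$.

\smallskip\noindent\textbf{Model and assumptions.}
We work on a word RAM with multiplication and division, in which ranks and
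string lengths fit in $O(1)$ words. The number of binary digits of a word can
be computed in constant time~\cite{FW93}. As in~\cite{BBPV10}, space bounds
leave out $O(1)$ words, such as hash seeds.

\smallskip\noindent\textbf{Forks.}
A string $e$ is a \emph{fork} if $e0,e1\in\Pref(S)$. The forks are the $n-1$
distinct strings $e_i=s_{i-1}\wedge s_i$, $0<i<n$, and
\begin{equation}\label{eq:split}
R(e_i)=[l\dd r)\quad\Longrightarrow\quad
R(e_i0)=[l\dd i),\quad R(e_i1)=[i\dd r).
\end{equation}
Any other prefix has at most one extension by a bit in $\Pref(S)$, and that
extension has the same range.

Under $\preceq$ the forks form a tree (the internal nodes of the compacted
trie), whose root is $\rho=s_0\wedge s_{n-1}$. The \emph{name} of $\rho$ is the
empty string $\varepsilon$, and the name of a fork $e$ with parent $f$ is
$e[0\dd|f|+1)$. The \emph{skip} $\delta(e)$ is $|e|$ minus the length of the
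name of $e$. For instance, the set $\{0100,\,011000,\,011001,\,0111\}$ has forks
$e_1=\rho=01$, $e_2=01100$ and $e_3=011$. The fork $e_2$ has name $0110$, skip
$1$ and range $[1\dd3)$.

\smallskip\noindent\textbf{Hollow trie size.}
The measure used in~\cite{BBPV10} is
\begin{equation}\label{eq:ht}
\HT(S)=n-2+\sum_{0<i<n}\lceil\log(\delta(e_i)+1)\rceil
\le n\log(\ell+1)+2n .
\end{equation}
The inequality follows from $\delta(e_i)\le|s_i|$ and Jensen's inequality.

\smallskip\noindent\textbf{Standard tools.}
We rely on the following three results.
\begin{enumerate}
\item \emph{Minimal perfect hashing}~\cite{HT01}. Any set of $m$ keys of $O(w)$
bits has a bijection to $[0\dd m)$ that can be stored in $O(m)$ bits and
evaluated in constant time.
\item \emph{Elias--Fano lists}~\cite{Eli74,Cla96}. A nondecreasing sequence of
$m$ integers in $[0\dd V]$ can be stored in $m\log(1+V/m)+O(m)$ bits with
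constant-time access.
\item \emph{Universal hashing}~\cite{CW79}. Let $Q$ be prime and
$H(x)=(ux+v)\bmod Q$, with $u\in[1\dd Q)$ and $v\in[0\dd Q)$ uniform and
independent. For distinct $x,y\in[0\dd Q)$ and any integer $k\ge1$, we have
$H(x)\equiv H(y)\pmod k$ with probability at most $1/k$.
\end{enumerate}

\noindent\textbf{Fingerprints.}
We turn prefixes into short keys in the usual way~\cite{KR87}. Let $N=n\ell+1$,
and fix a prime $P>\max\{2^w,N^3\}$ of $O(w)$ bits. Cut $q$ into words
$q_0,q_1,\dots$, padding the last with zeroes, and put
\[
\varphi(q)=|q|P+\Bigl(\sum_jq_jz^j\bmod P\Bigr).
\]
There are fewer than $N^2$ pairs of distinct prefixes, and each collides for
fewer than $N$ values of $z\in[0\dd P)$. We can thus fix $z$ so that $\varphi$
is injective on $\Pref(S)$.

Every query begins by tabulating the powers of $z$ and the partial sums for
$p$, in time $O(1+|p|/w)$. The fingerprint of any prefix of $p$ is then
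available in constant time. Until Section~\ref{sec:all}, running times exclude
this scan.

\smallskip\noindent\textbf{Storing functions.}
Consider a function from $m$ elements of $\Pref(S)$ to strings of $O(w)$ bits,
of total length $V$. We build a minimal perfect hash function on the
fingerprints, concatenate the values in hash order, and keep their boundaries
in an Elias--Fano list. This gives constant-time evaluation in
\begin{equation}\label{eq:fun}
V+m\log(1+V/m)+O(m)=O(V+m)
\end{equation}
bits. We force the hash function to return a number in $[0\dd m)$ on every
input. Thus, on an argument outside the domain, we obtain the value of some
element of the domain, and which element it is does not depend on the values.

\section{Range dictionaries}

A \emph{range dictionary} for a nonempty set $K\subseteq\Pref(S)$ takes any
$q\in\Pref(S)$, decides whether $q\in K$, and if so returns $R(q)$.

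\begin{theorem}\label{thm:dict}
There is a constant-time range dictionary for $K$ that uses
$O(n+\lambda(K))$ bits.
\end{theorem}

\begin{proof}
\emph{Membership.} Draw $H$ as above, with a prime $Q$ of $O(w)$ bits larger
than all fingerprints. The \emph{signature} of $q$ is the string of the
$2\lambda(q)$ lowest bits of $H(\varphi(q))$. Store the function mapping each
element of $K$ to its signature. Say that $q$ \emph{passes} if this function,
evaluated on $q$, returns the signature of $q$.

All elements of $K$ pass. A prefix $q\notin K$ is compared with one fixed
element of $K$, so it passes with probability at most
$4^{-\lambda(q)}\le(|q|+2)^{-2}$. There are at most $n$ prefixes of each length,
and $\sum_{t\ge0}(t+2)^{-2}<1$. Hence we can fix $H$ so that at most $n$
prefixes outside $K$ pass. A one-bit function, defined on the prefixes that
pass, tells which of them are in $K$. The two functions take $O(n+\lambda(K))$
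bits.

\emph{Ranges.} Divide $1,\dots,n-1$ into buckets of $h=\lceil\log n\rceil$
consecutive indices; the last may be smaller. The \emph{leader} of a bucket is
the shortest fork $e_i$ with $i$ in the bucket. By~\eqref{eq:lcp}, it is a
prefix of all forks of the bucket. Leaders are distinct, since forks are, and
we store the function from leaders to bucket numbers in $O(n)$ bits.

Let $q\in K$ have range $[l\dd r)$, and let $i\in\{l,r\}$. Two flag bits deal
with $i=0$ and $i=n$. In all other cases, exactly one of $s_{i-1}$ and $s_i$
begins with $q$. So $e_i$ is a prefix of $q$, and therefore \emph{the leader of
the bucket of $i$ is a prefix of $q$}. Given $q$, we can thus recover $i$ from
the length of that leader and the position of $i$ in its bucket. We store these
data, for both endpoints, as a function on $K$.

The length takes $\lambda(q)$ bits. The position takes $\lceil\log h\rceil$
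bits, which is at most $\lambda(q)+1$ unless $|q|<\frac12\log n$. Only
$O(\sqrt n)$ binary strings are that short, so the total is
$O(n+\lambda(K))$.
\end{proof}

\section{From queries to stored prefixes}

We now choose $K$ in two ways. The first three subsections lead to the smaller
structure, and the last one to the faster structure.

\subsection{Walking down the hollow trie}

\begin{lemma}\label{lem:walk}
There is a structure of $\HT(S)+n\log(1+\HT(S)/n)+O(n)$ bits that, given
$p\in\Pref(S)$, a fork $e\preceq p$ and $R(e)$, computes $R(p)$ in time
$O(1+k)$, where $k$ is the number of forks $f$ with $e\prec f\preceq p$.
\end{lemma}

\begin{algorithm}[ht]
\caption{From the range of a fork $e\preceq p$ to the range of $p$.}
\label{alg:walk}
\begin{algorithmic}
\STATE $g\leftarrow|e|$;\quad $[l\dd r)\leftarrow R(e)$
\WHILE{$g<|p|$}
  \STATE compute the index $i$ of the fork $p[0\dd g)$ from $l$, $r$ and
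  $\Split(p[0\dd g))$
  \STATE \textbf{if} $p[g]=0$ \textbf{then} $r\leftarrow i$ \textbf{else}
  $l\leftarrow i$
  \STATE \textbf{if} $r-l=1$ \textbf{then return} $[l\dd r)$
  \STATE $g\leftarrow g+1+\Skip(p[0\dd g+1))$
\ENDWHILE
\RETURN $[l\dd r)$
\end{algorithmic}
\end{algorithm}

\begin{proof}
The function $\Skip$ maps the name of each fork $f$ to $\delta(f)$, written in
$\lceil\log(\delta(f)+1)\rceil$ bits. By~\eqref{eq:ht} and~\eqref{eq:fun}, it
fits in the stated space.

The function $\Split$ maps each fork $e_i$, of range $[l\dd r)$, to
$\min\{i-l,r-i\}$ and a bit telling which of the two numbers this is. Over a
subtrie with $m$ leaves, the logarithms of these minima add up to at most
$m-1-\log m$. This is clear for $m=1$. If the two sides have $a\le b$ leaves,
induction bounds the sum by
\[
(a-1-\log a)+(b-1-\log b)+\log a=m-1-\log(2b)\le m-1-\log m .
\]
So $\Split$ takes $O(n)$ bits.

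Each iteration of Algorithm~\ref{alg:walk} starts at a fork $p[0\dd g)$ of
range $[l\dd r)$, and obtains the range of $x=p[0\dd g+1)$
by~\eqref{eq:split}. If this range is a singleton, it equals $R(p)$. Otherwise
$x$ is the name of a fork $f$ with $R(f)=R(x)$, and $g$ becomes $|f|$. An
element of $S$ that begins with $p$ also begins with $f$. So either
$x\preceq p\preceq f$ and we stop with the right answer, or $f\prec p$ and the
next iteration starts at $f$.
\end{proof}

\subsection{Sampling the forks}

To keep the walk short, we start it from a nearby sampled fork. A \emph{chain}
is a sequence of forks, each the parent of the next.

\begin{lemma}\label{lem:sample}
There is a set $M$ of forks, containing $\rho$ and closed under $\wedge$, with
$\lambda(M)\le2n+\lambda(\rho)$, such that for every $p$, every chain of
$\lambda(p)$ forks that are prefixes of $p$ meets $M$.
\end{lemma}

\begin{proof}
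Scan the forks from the longest to the shortest. If $e$ begins a chain of
$\lambda(e)$ forks that are all still unmarked, mark $e$ and assign one such
chain to it. A chain as in the statement contains a marked fork: otherwise its
first fork, whose weight is at most $\lambda(p)$, would have been marked.

The assigned chains are disjoint. Indeed, if two of them met, the one starting
higher would contain the first fork of the other, which had been marked
earlier. Hence the marked forks have total weight less than $n$.

Let $M$ consist of $\rho$ and all forks $x\wedge y$ with $x$ and $y$ marked,
possibly equal. By~\eqref{eq:lcp}, $M$ is closed under $\wedge$, and each
unmarked element other than $\rho$ is $x\wedge y$ for two lexicographically
consecutive marked forks $x<y$. Charging it to $y$ at most doubles the total
weight.
\end{proof}

\subsection{Jumping to the last sample}

\begin{lemma}\label{lem:jump}
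Let $\rho\preceq p\in\Pref(S)$. With a range dictionary for $M$ and
$O(\lambda(M))$ further bits, the longest prefix of $p$ in $M$ can be found in
time $O(\lambda(p))$.
\end{lemma}

\begin{algorithm}[ht]
\caption{Finding the longest prefix of $p$ in $M$.}
\label{alg:jump}
\begin{algorithmic}
\STATE $g\leftarrow|\rho|$
\FOR{$j=\lambda(p)-1,\dots,1,0$}
  \STATE $t\leftarrow$ the least multiple of $2^j$ greater than $g$
  \IF{$t\le|p|$}
    \STATE $g'\leftarrow\Jump(p[0\dd t))$
    \STATE \textbf{if} $g<g'\le|p|$ and $p[0\dd g')\in M$ \textbf{then}
    $g\leftarrow g'$
  \ENDIF
\ENDFOR
\RETURN $p[0\dd g)$
\end{algorithmic}
\end{algorithm}

\begin{proof}
We may assume $M\ne\{\rho\}$. For $e\in M\setminus\{\rho\}$, let $f$ be its
longest proper prefix in $M$. The \emph{handle} of $e$ is $e[0\dd t)$, where $t$
is the unique number in $(|f|\dd|e|]$ divisible by the highest power of two.
Handles are distinct. Indeed, if $e\ne e'$ shared a handle, then
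$e\wedge e'\in M$ would be at least as long as that handle while being a proper
prefix of $e$ or $e'$, against the choice of $f$. We store the function $\Jump$,
which maps the handle of $e$ to $|e|$, in $O(\lambda(M))$ bits.

Let $D$ be the length of the prefix we are looking for. Whatever $\Jump$
returns, the test in Algorithm~\ref{alg:jump} ensures that $g$ never decreases
and that $p[0\dd g)\in M$. In particular, $g\le D$. We claim that after round
$j$ the interval $(g\dd D]$ contains no multiple of $2^j$. For $j=0$ this gives
$g=D$.

Before round $j$ the interval contains no multiple of $2^{j+1}$, by induction
or, in the first round, because $2^{\lambda(p)}>|p|$. If $t>D$ there is nothing
to prove. Otherwise $t$ is the only multiple of $2^j$ in $(g\dd D]$. Let $e$ be
the shortest prefix of $p$ in $M$ with $|e|\ge t$, and $f$ its longest proper
prefix in $M$. Then $t\in(|f|\dd|e|]\subseteq(g\dd D]$, so $p[0\dd t)$ is the
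handle of $e$. The round therefore sets $g$ to $|e|\ge t$, proving the claim.
\end{proof}

\subsection{A constant number of lookups}

With more space, we can store enough prefixes to avoid both the search and the
walk.

\begin{lemma}\label{lem:const}
For every constant integer $d\ge2$ there is a set $K\subseteq\Pref(S)$ with
$\lambda(K)=O(n\ell^{2/d})$ such that a range dictionary for $K$ yields $R(p)$
in constant time for every $p\in\Pref(S)$.
\end{lemma}

\begin{proof}
Let $q$ be a nonempty prefix whose length has $k$ binary digits. Write $|q|$ in
base $b=2^{\lceil k/d\rceil}\le2|q|^{1/d}$, which takes at most $d$ digits. Let
$q^-$ be the prefix of $q$ whose length is obtained by zeroing the last nonzero
digit. Unless $q^-=\varepsilon$, the leading digit survives, so $k$ and $b$ do
not change. Define
\[
K=\{\varepsilon\}\cup
\{q\in\Pref(S)\setminus\{\varepsilon\}\mid R(q)\ne R(q^-)\}.
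\]
The sequence $p,p^-,(p^-)^-,\dots$ reaches $\varepsilon$ within $d$ steps. By
the definition of $K$, its first term in $K$ has range $R(p)$. This is the query
algorithm.

To bound the weight, we charge each nonempty $q\in K$ to an element of $S$.
\begin{itemize}
\item If $q^-=\varepsilon$, charge $q$ to any $s\in S$ that begins with $q$.
Here $|q|$ has a single nonzero digit, which leaves fewer than
$2^{\lceil k/d\rceil}$ possible lengths for each $k\le\log|s|+1$. Summing over
$k$, we see that $s$ is charged $O(|s|^{1/d})$ times.
\item Otherwise, as $R(q)\ne R(q^-)$, there is a fork $e_i$ with
$q^-\preceq e_i\prec q$. Take the longest one, and charge $q$ to $s_i$. Since
$|q^-|\le|e_i|<|q|$, the lengths $|e_i|$ and $|q|$ have the same $k$ and $b$.
Moreover, $|q|$ arises from $|e_i|$ by increasing one digit and zeroing all
later ones, which leaves at most $db$ possible lengths. As no fork lies
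strictly between $e_i$ and $q$, the string $q$ is determined by $e_i$, the next
bit and $|q|$. So $s_i$ is charged at most $2db=O(|s_i|^{1/d})$ times.
\end{itemize}
In both cases, a string charged to $s$ is shorter than $2|s|$, so its weight is
$O(\log|s|)=O(|s|^{1/d})$. By Jensen's inequality,
$\lambda(K)=O\bigl(\sum_{s\in S}|s|^{2/d}\bigr)=O(n\ell^{2/d})$.
\end{proof}

\section{Putting it all together}\label{sec:all}

\begin{theorem}\label{thm:main}
Weak prefix search on a prefix-free set $S$ of $n$ binary strings of average
length $\ell$ can be solved, without error and without access to $S$,
\begin{enumerate}
\item in worst-case time $O(|p|/w+\log|p|)$, with
\[
\HT(S)+n\log(1+\HT(S)/n)+O(n)\;\le\;\HT(S)+O(n\log\log\ell)
\]
bits;
\item in worst-case time $O(1+|p|/w)$, with $O(n\ell^{1/c})$ bits, for any
constant $c>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first structure, take $M$ from Lemma~\ref{lem:sample}. Store $|\rho|$,
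a range dictionary for $M$, and the functions $\Jump$, $\Split$ and $\Skip$.
Since $\lambda(M)\le2n+O(w)$, everything except $\Skip$ takes $O(n)$ bits and
$O(1)$ words. The space is thus that of Lemma~\ref{lem:walk}, and the
inequality follows from~\eqref{eq:ht}.

If $|p|\le|\rho|$, the answer is $[0\dd n)$. Otherwise, after scanning $p$, we
find its longest prefix $e\in M$ with Algorithm~\ref{alg:jump}, read $R(e)$
from the dictionary, and run Algorithm~\ref{alg:walk}. The forks $f$ with
$e\prec f\preceq p$ form a chain that avoids $M$, so there are fewer than
$\lambda(p)$ of them. Both algorithms therefore take time $O(\log|p|)$.

The second structure is the range dictionary for the set $K$ of
Lemma~\ref{lem:const}, with $d=2\lceil c\rceil$.
\end{proof}

Theorem~\ref{thm:main} contains Theorems~5 and~6 of~\cite{BBPV10}. The missing
factor $\log\ell$ in the second bound is only cosmetic, because $c$ is
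arbitrary. The gain in the first bound is real: when $\HT(S)=O(n)$, the
structure takes $O(n)$ bits however long the strings are.

The cache-oblivious bounds of~\cite{BBPV10} follow as well. After one
sequential scan, the two structures access $O(\log|p|)$ and $O(1)$ words,
respectively. With blocks of $B\ge w$ bits, a query thus costs
$O(|p|/B+\log|p|)$ and $O(1+|p|/B)$ I/Os.

\begin{thebibliography}{99}

\bibitem{ABR01}
S.~Alstrup, G.~S. Brodal, and T.~Rauhe.
Optimal static range reporting in one dimension.
In \emph{Proc. STOC}, 2001.

\bibitem{BBPV09}
D.~Belazzougui, P.~Boldi, R.~Pagh, and S.~Vigna.
Monotone minimal perfect hashing: searching a sorted table with $O(1)$
accesses. In \emph{Proc. SODA}, 2009.

\bibitem{BBPV10}
D.~Belazzougui, P.~Boldi, R.~Pagh, and S.~Vigna.
Fast prefix search in little space, with applications.
In \emph{Proc. ESA}, 2010. Full version: arXiv:1804.04720, 2018.

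\bibitem{BBPV11}
D.~Belazzougui, P.~Boldi, R.~Pagh, and S.~Vigna.
Theory and practice of monotone minimal perfect hashing.
\emph{ACM J. Exp. Algorithmics}, 16, 2011.

\bibitem{BBV12}
D.~Belazzougui, P.~Boldi, and S.~Vigna.
Predecessor search with distance-sensitive query time.
arXiv:1209.5441, 2012.

\bibitem{BEGV17}
P.~Bille, M.~B. Ettienne, I.~L. G{\o}rtz, and H.~W. Vildh{\o}j.
Time-space trade-offs for Lempel--Ziv compressed indexing.
arXiv:1706.10094, 2017.

\bibitem{CW79}
J.~L. Carter and M.~N. Wegman.
Universal classes of hash functions.
\emph{J. Comput. Syst. Sci.}, 18(2):143--154, 1979.

\bibitem{Cla96}
D.~R. Clark.
\emph{Compact Pat Trees}. PhD thesis, University of Waterloo, 1996.

\bibitem{CM96}
D.~R. Clark and J.~I. Munro.
Efficient suffix trees on secondary storage.
In \emph{Proc. SODA}, 1996.

\bibitem{CFHK13}
S.~Cohen, A.~Fiat, M.~Hershcovitch, and H.~Kaplan.
Minimal indices for successor search.
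arXiv:1306.3772, 2013.

\bibitem{Eli74}
P.~Elias.
Efficient storage and retrieval by content and address of static files.
\emph{J. ACM}, 21(2):246--260, 1974.

\bibitem{FW93}
M.~L. Fredman and D.~E. Willard.
Surpassing the information theoretic bound with fusion trees.
\emph{J. Comput. Syst. Sci.}, 47(3):424--436, 1993.

\bibitem{HT01}
T.~Hagerup and T.~Tholey.
Efficient minimal perfect hashing in nearly minimal space.
In \emph{Proc. STACS}, 2001.

\bibitem{KR87}
R.~M. Karp and M.~O. Rabin.
Efficient randomized pattern-matching algorithms.
\emph{IBM J. Res. Dev.}, 31(2):249--260, 1987.

\bibitem{Mor68}
D.~R. Morrison.
PATRICIA---practical algorithm to retrieve information coded in alphanumeric.
\emph{J. ACM}, 15(4):514--534, 1968.

\bibitem{Wil83}
D.~E. Willard.
Log-logarithmic worst-case range queries are possible in space $\Theta(N)$.
\emph{Inf. Process. Lett.}, 17(2):81--84, 1983.

\end{thebibliography}

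\end{document}
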